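# Grand Unification from Flat Connections on $M_4\times Z_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** SU(5) and SO(10) grand unified theories are constructed as gauge theories on $M_4\times Z_4$ and $M_4\times Z_{12}$, in such a way that the vacuum is a flat connection along the discrete space. For every positive value of the couplings, the absolute minima of the Higgs potential form a single gauge orbit with unbroken group $SU(3)_c\times U(1)_{em}$. At tree level there is no pseudo-Goldstone boson, and exactly one Higgs doublet is light, with no relation imposed among the couplings. The SO(10) model breaks through the Pati–Salam group and accommodates all fermion masses and mixings. It is also shown that any closed subgroup of any compact gauge group can be selected by flatness.

## 1. Introduction

In gauge theory on $M_4\times Z_N$ the Higgs fields are connections along a discrete space, and their potential is a sum of squared curvatures [1, 2]. For the electroweak theory this gives $\lambda(H^\dagger H-1)^2$, which breaks the symmetry correctly for every $\lambda>0$. It is natural to ask whether a grand unified theory (GUT) can have the same property.

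Kubo, Maki, Nakahara and Saito [3] built an SU(5) model on $M_4\times Z_3$. Their potential breaks the symmetry only under inequalities among its couplings, and their Yukawa term leaves the up quarks massless. They also proposed, without constructing it, an SO(10) model with the Higgs fields $210$, $126$ and $10$ of Ref. [4]. Hashimoto [5] showed that the potential of Ref. [3] leads to $SU(4)\times U(1)$ when the scales are hierarchical. His own three-sheeted model has the correct breaking chain, but only after the term that could make the colour triplet heavy is set to zero.

In the GUTs of noncommutative geometry [6–8] the desired vacuum is written into the Dirac operator, and the potential vanishes there by construction. Other vacua are not thereby excluded. The SU(5) potential of Ref. [6], Eq. (4.17), whose adjoint field $\Sigma$ is accompanied by a singlet, also vanishes at $\Sigma=-3M\cdot 1$. The three-point SO(10) potential of Ref. [7], Eq. (4.21), vanishes on a 128-dimensional family of involutions, although the group has dimension 45. The vacuum of the spectral Pati–Salam model has also been called into question [9]. Outside the geometric setting, Buccella and collaborators used non-negative invariants to place the absolute minimum of SO(10) potentials in a chosen direction, for suitably restricted couplings [10].

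In this paper we give geometries for which the question has a positive answer. No vacuum value is inserted in them. Our main result is an SO(10) model with the following tree-level properties, valid for **all** positive couplings.

- **(A)** The absolute minima form exactly one gauge orbit. The breaking chain runs through the Pati–Salam and standard-model groups to $SU(3)_c\times U(1)_{em}$.
- **(B)** The only massless scalars are the 36 would-be Goldstone bosons. For three scales $v\ll M_I\ll M_U$, one physical scalar has mass of order $v$, 71 have masses of order $M_I$, and all the rest are superheavy.
- **(C)** The Yukawa couplings can reproduce arbitrary quark and charged-lepton masses, small neutrino masses, and all mixings.

To our knowledge (A) and (B) have not been established for any earlier geometric GUT. Sums of squares are used here as in Ref. [10], and a term of the form $|(\Sigma-\text{const})H|^2$ that spares the doublet appears already in Ref. [6]. What is new is that flatness itself fixes the orbit and the eigenvalue needed for doublet–triplet splitting.

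Section 2 sets up the formalism and treats SU(5). Section 3 proves (A) and (B), and Section 4 proves (C). Section 5 discusses unification and the limits of the results. General gauge groups are treated in the Appendix.

## 2. Bosonic sector of SU(5) GUT

Let $G$ be the gauge group. To each sheet $g_p$, $p\in Z_N$, we attach a fibre $V_p$ with an orthogonal action of $G$. Complex fibres are regarded as real spaces. Some pairs of sheets are linked by mapping functions

$$H(q,p):V_p\to V_q,\qquad H(p,q)=H(q,p)^\dagger ,$$

which are linear and covariant in the Higgs fields. As in Ref. [3], one field may serve on several links. Unlike there, a sheet need not carry fermions.

A curvature is the difference between the transports along two paths. We call a path *ascending* if the dimension of the fibre never decreases along it. We use all curvatures of the three types

$$
\begin{aligned}
&\text{(a)}\quad H(p,q)H(q,p)-1,\\
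&\text{(b)}\quad H(r,q)H(q,p)-H(r,p),\\
&\text{(c)}\quad H(r,q)H(q,p)-H(r,q')H(q',p).
\end{aligned}\tag{2.1}
$$

Here the sheets are distinct and all the links shown exist. In (a) the step $p\to q$ is ascending, and in (b) and (c) all the paths are.

The restriction to ascending paths is our main departure from Ref. [3]. A transport through a smaller fibre loses rank, so it cannot agree with an isometry. The curvature $F_{(4)}$ of Ref. [3] is of this kind, and its coefficient is the one that opposes the breaking of SU(5) there.

The bosonic Lagrangian consists of the Yang–Mills term, the kinetic terms $|D_\mu H(q,p)|^2$, and the quartic potential

$$V=\sum_F w_F\,|F|^2,\qquad w_F>0\ \text{ arbitrary}. \tag{2.2}$$

A configuration is *flat* if every $F$ vanishes. If a flat configuration exists, the absolute minima are exactly the flat configurations. The Hessian at any of them is

$$Q(\delta)=2\sum_F w_F\,|\delta F|^2, \tag{2.3}$$

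where $\delta F$ is the linearized curvature. Hence neither the set of vacua nor the set of massless modes depends on the weights.

Let now $G=SU(5)$, $N=4$, and

$$V_0=V_1=\mathbb R,\qquad V_2=V_3=\mathbb C^5\oplus\mathbb C .$$

The Higgs fields are a Hermitian $5\times5$ matrix $P$ and a vector $h\in\mathbb C^5$. We take $H(3,2)$ to be traceless, putting $\sigma=-\mathrm{tr}P$ and

$$H(3,2)=\begin{pmatrix}P&0\\0&\sigma\end{pmatrix},\quad H(2,0)=H(3,0)=\begin{pmatrix}h\\0\end{pmatrix},\quad H(2,1)=H(3,1)=\begin{pmatrix}0\\\sigma\end{pmatrix}. \tag{2.4}$$

There is no curvature of type (c), and the others give

$$V=a|P^2-1|^2+a'(\sigma^2-1)^2+a''(\sigma^2-\sigma)^2+b(h^\dagger h-1)^2+c|Ph-h|^2 . \tag{2.5}$$

Flatness requires $\sigma=1$, so $P$ has eigenvalues $\pm1$ and trace $-1$. It also requires $h$ to be a unit vector with $Ph=h$. Up to a gauge transformation the only solution is

$$P=\mathrm{diag}(-1,-1,-1,1,1),\qquad h=(0,0,0,0,1)^T. \tag{2.6}$$

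Thus $P$ leaves $S(U(3)\times U(2))$ unbroken, and $h$ reduces it to $SU(3)_c\times U(1)_{em}$.

For a zero mode of (2.3), $\delta P$ anticommutes with $P$. It is therefore block off-diagonal, which makes it a gauge variation. Once this is subtracted, $\delta h$ is a doublet with $\mathrm{Re}\,h^\dagger\delta h=0$, which is an SU(2) variation. So there is no pseudo-Goldstone boson.

Let the canonical fields be $MP$ and $\hat h=vh$, and write $c=\lambda M^2v^2$. At the value (2.6) of $P$, the last term of (2.5) is $4\lambda M^2|\hat h_{\rm triplet}|^2$. It makes the triplet heavy and gives the doublet no mass, for every $\lambda>0$.

## 3. Bosonic sector of SO(10) GUT

### 3.1 The geometry

Let $G=\mathrm{Spin}(10)$, and let $E=\mathbb R^{10}$ have the orthonormal basis $e_a$. We use the oscillator description of spinors (see, e.g., Ref. [11]). The spaces $\Sigma_+=16$ and $\Sigma_-=\overline{16}$ are the even and odd parts of $\Lambda\mathbb C^5$, and

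$$\Gamma_{2k-1}=a_k+a_k^\dagger,\qquad \Gamma_{2k}=i(a_k^\dagger-a_k),\qquad \Gamma(u)=u^a\Gamma_a .$$

We need the following standard facts [11, 12].

1. The ordered products $\Gamma_K$, $K\subset\{1,\dots,10\}$, are linearly independent on $\Sigma_+\oplus\Sigma_-$.
2. An antilinear map commuting with all $\Gamma_a$ exchanges $\Sigma_+$ and $\Sigma_-$. So a real combination of the $\Gamma_K$ that vanishes on $\Sigma_+$ vanishes identically.
3. The invariant form $\psi^TC\psi'$ is the top coefficient of $\tilde\psi\wedge\psi'$, where the tilde reverses the order of factors. The $126$ is the kernel of the map $q:\mathrm{Sym}^2\Sigma_+\to\mathbb C^{10}$ defined by $q_a(\psi\otimes\psi)=\psi^TC\Gamma_a\psi$.
4. The stabilizer of the Fock vacuum $|0\rangle$ is SU(5).

The Higgs fields are

- a real $210$, written $\Phi=\sum_{|K|=4}\Phi_K\Gamma_K$, which is Hermitian;
- a real symmetric $10\times10$ matrix $S$, that is, $54+1$;
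- $\chi\in\Sigma_+$ and $\Delta\in126\subset\Sigma_+\otimes\Sigma_+$;
- two real vectors $h,h'\in E$.

The twelve sheets carry the following fibres.

| $p$ | 0 | 1, 2 | 3 | 4, 5 | 6, 7, 8, 9 | 10, 11 |
|---|---|---|---|---|---|---|
| $V_p$ | $\mathbb R$ | $\Sigma_+$ | $E\otimes\Sigma_-$ | $\Sigma_+\otimes\Sigma_+$ | $E$ | $\Sigma_-$ |

The links are

$$
\begin{aligned}
&H(1,0)=H(2,0)=\chi, && H(2,1)=\Phi,\\
&H(3,1)\psi=\tfrac1{\sqrt{10}}\textstyle\sum_a e_a\otimes\Phi\Gamma_a\psi, && H(3,2)\psi=\tfrac1{\sqrt{10}}\textstyle\sum_a e_a\otimes\Gamma(Se_a)\psi,\\
&H(4,0)=H(5,0)=\Delta, && H(4,1)\psi=\chi\otimes\psi,\quad H(5,4)=\Phi\otimes1,\\
&H(6,0)=H(7,0)=h, && H(7,6)=-S,\\
&H(8,0)=H(9,0)=h', && H(9,8)=-S,\\
&H(10,1)=i\Gamma(h),\quad H(11,1)=\Gamma(h'), && H(10,8)u=\Gamma(u)\chi .
\end{aligned}\tag{3.1}
$$

The triangles of this graph are $(0,1,2)$, $(1,2,3)$, $(0,1,4)$, $(0,4,5)$, $(0,6,7)$ and $(0,8,9)$. Curvatures of type (c) run from $g_0$ to $g_3$, $g_4$ and $g_{10}$. Up to constant factors and repetitions, the rule (2.1) yields

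$$
\begin{aligned}
&F_1=\Phi^2-1, && F_2^a=\Gamma(Se_a)\Phi-\Phi\Gamma_a,\\
&F_3=|\chi|^2-1, && F_4=\Phi\chi-\chi,\\
&F_5=\chi\otimes\chi-\Delta, && F_6=(\Phi\otimes1)\Delta-\Delta,\\
&F_7=|h|^2-1, && F_8=Sh+h,\\
&F_9=Sh'+h', && F_{10}=\Gamma(h')\chi-i\Gamma(h)\chi ,
\end{aligned}\tag{3.2}
$$

together with

$$
\begin{gathered}
S^2-1,\quad \tfrac1{10}\mathrm{tr}S^2-1,\quad \tfrac1{10}\textstyle\sum_a\Gamma_a\Phi^2\Gamma_a-1,\quad \Phi\Gamma_a\Phi-\Gamma(Se_a),\\
|\Delta|^2-1,\quad |h'|^2-1,\quad [\Phi\Gamma_a-\Gamma(Se_a)]\chi,\quad \chi\otimes\chi-(\Phi\otimes1)\Delta .
\end{gathered}\tag{3.3}
$$

Clifford operators here act on $\Sigma_+$.

### 3.2 The vacuum

We solve the flatness conditions in three steps.

*First step.* By fact 2, the equations $F_1=F_2^a=0$ hold on all spinors, and they give

$$\Phi\,\Gamma(u)\,\Phi=\Gamma(Su).$$

Squaring shows that $S$ is orthogonal. Since $S$ is also symmetric, a rotation makes it diagonal with entries $s_a=\pm1$. Let $I=\{a:s_a=-1\}$.

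A product $\Gamma_K$ with $|K|=4$ anticommutes with $\Gamma_a$ if $a\in K$ and commutes with it otherwise. By fact 1, $F_2^a=0$ for all $a$ then forces $\Phi_K=0$ unless $K=I$. Since $\Phi^2=1$, we conclude that $|I|=4$ and $\Phi=\pm\Gamma_I$.

Rotate $I$ to $\{7,8,9,10\}$. The rotation reversing $e_1$ and $e_7$ changes the sign of $\Phi$. Hence every solution is gauge equivalent to

$$\Phi_0=-\Gamma_7\Gamma_8\Gamma_9\Gamma_{10}=(-1)^{n_4+n_5},\qquad S_0=\mathrm{diag}(1_6,-1_4), \tag{3.4}$$

where $n_k=a_k^\dagger a_k$. The stabilizer is the Pati–Salam group $G_{PS}=[SU(4)\times SU(2)_L\times SU(2)_R]/Z_2$. The splitting $10=6+4$ has thus been forced by the fact that $\Phi$ is a four-form.

*Second step.* The equation $F_4=0$ places $\chi$ in the eigenspace $\Phi_0=1$, which is $(\bar4,1,2)$. We write $\chi=(\chi_1,\chi_2)$ with $\chi_i\in\bar4$. On this eigenspace $q$ is a $G_{PS}$-covariant map

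$$\mathrm{Sym}^2(\bar4,1,2)=(\overline{10},1,3)\oplus(6,1,1)\ \longrightarrow\ (6,1,1)\oplus(1,2,2).$$

The map is not zero, because $q_1=2$ for the spinor $|0\rangle+a_2^\dagger a_3^\dagger a_4^\dagger a_5^\dagger|0\rangle$. By Schur's lemma,

$$126\cap\mathrm{Sym}^2(\bar4,1,2)=(\overline{10},1,3), \tag{3.5}$$

and $q(\chi\otimes\chi)$ is a nonzero multiple of $\chi_1\wedge\chi_2$.

Now $F_5=0$ requires $\chi\otimes\chi\in126$, and $F_3=0$ fixes the norm. So $\chi$ is a $4\times2$ matrix of rank one and norm one. The group $SU(4)\times SU(2)_R$ is transitive on such matrices, and $|0\rangle$ is one of them. We may therefore take

$$\chi_0=|0\rangle,\qquad \Delta_0=\chi_0\otimes\chi_0 . \tag{3.6}$$

The stabilizer is now $SU(5)\cap G_{PS}=S(U(3)\times U(2))\equiv G_{SM}$. This description of $G_{SM}$ is well known [11].

*Third step.* We have

$$\Gamma(u)\chi_0=\sum_k(u^{2k-1}+iu^{2k})\,a_k^\dagger|0\rangle ,$$

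which identifies $E$ with $\mathbb C^5$. In this identification $F_{10}=0$ reads $h'=ih$. The equations $F_7=F_8=0$ say that $h$ is a unit vector in the doublet $\mathbb C^2$. Since $SU(2)_L$ is transitive on these, we may take

$$h_0=e_9,\qquad h_0'=e_{10}. \tag{3.7}$$

The stabilizer is $U(3)=[SU(3)_c\times U(1)_{em}]/Z_3$.

All the curvatures (3.2) and (3.3) vanish at the configuration (3.4), (3.6), (3.7). So flat configurations exist and form one orbit. This proves (A).

### 3.3 The scalar masses

We first find the zero modes, by linearizing the same three steps.

Put $X=\delta\Phi\,\Phi_0$, a real even element of the Clifford algebra. The equation $\delta F_1=0$ gives $X^\dagger=-X$ and $\Phi_0X=-X\Phi_0$. Multiplying $\delta F_2^a=0$ by $\Phi_0$ on the right gives

$$s_a[X,\Gamma_a]=\Gamma(\delta S\,e_a). \tag{3.8}$$

For even $|K|$, the commutator $[\Gamma_K,\Gamma_a]$ equals $2\Gamma_K\Gamma_a$ if $a\in K$ and vanishes otherwise. So (3.8) excludes all terms of degree four or more from $X$. A constant term is excluded by $X^\dagger=-X$. Hence $X\in\mathfrak{spin}(10)$, and $\delta\Phi=\frac12[X,\Phi_0]$ is a gauge variation. After it is subtracted, $\delta\Phi=0$, and (3.8) gives $\delta S=0$.

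Next, $\delta F_3=\delta F_4=\delta F_5=0$ say that $\delta\chi\in(\bar4,1,2)$, that $\delta|\chi|^2=0$, and that $\delta(\chi_1\wedge\chi_2)=0$. They also determine $\delta\Delta$. In a basis with $\chi_2=0$, the last condition is $\delta\chi_2\propto\chi_1$. Thus $\delta\chi$ is tangent to the unit matrices of rank one, and is removed by a $G_{PS}$ variation.

Finally, $\delta F_8=\delta F_{10}=0$ leave an arbitrary doublet $\delta h$, with $\delta h'=i\delta h$. This is an $SU(2)_L$ variation plus a multiple of the radial mode

$$\rho:\quad \delta h=h_0,\quad \delta h'=h_0' .$$

Only $F_7$ and $|h'|^2-1$ vary along $\rho$, and they do vary. So the kernel of $Q$ is exactly the space $T$ of gauge variations, whose dimension is $45-9=36$.

We now introduce the scales. Let $\delta_1=(\delta\Phi,\delta S)$, $\delta_2=(\delta\chi,\delta\Delta)$ and $\delta_3=(\delta h,\delta h')$. Choose the weights of the kinetic terms so that they define the norm

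$$\|\delta\|^2=M_U^2|\delta_1|^2+M_I^2|\delta_2|^2+v^2|\delta_3|^2,\qquad v\le M_I\le M_U . \tag{3.9}$$

The squared masses are the eigenvalues of $Q$ relative to this norm.

Each link has the scale of its field. Following Ref. [5], write $w_F=\lambda_F\,m^2m'^2$, where $m$ and $m'$ are the scales of the two links on the two-step path. For type (c) we use the path with the smaller product. The $\lambda_F$ are then the dimensionless couplings. For the curvatures (3.2) one finds:

| $m^2m'^2$ | $M_U^4$ | $M_U^2M_I^2$ | $M_I^4$ | $M_U^2v^2$ | $M_I^2v^2$ | $v^4$ |
|---|---|---|---|---|---|---|
| $F$ | $F_1,F_2$ | $F_4,F_6$ | $F_3,F_5$ | $F_8,F_9$ | $F_{10}$ | $F_7$ |

Let $\lambda_-$ and $\lambda_+$ be the smallest and largest $\lambda_F$. Below, $c$ and $C$ denote positive constants independent of all scales and couplings. Define

$$f_1=|\delta F_1|+|\delta F_2|,\qquad f_2=\sum_{j=3}^6|\delta F_j|,\qquad f_3=\sum_{j=8}^{10}|\delta F_j| .$$

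The three linearized steps involve neither scales nor couplings, and an injective linear map in finite dimensions is bounded below. So, for any $\delta$, the three subtractions described above and the removal of a multiple of $\rho$ leave a remainder $n$ with

$$|n_1|\le Cf_1,\qquad |n_2|\le C(f_1+f_2),\qquad |n_3|\le C(f_1+f_2+f_3).$$

Hence $\|n\|^2\le C(M_U^2f_1^2+M_I^2f_2^2+v^2f_3^2)$. On the other hand, the table gives $Q\ge c\lambda_-(M_U^4f_1^2+M_I^4f_2^2+M_I^2v^2f_3^2)$. Therefore

$$Q(\delta)\ge c\lambda_-M_I^2\ \mathrm{dist}(\delta,\,T\oplus\mathbb R\rho)^2 . \tag{3.10}$$

Adding $|\delta F_7|$ to $f_3$, and not removing $\rho$, gives in the same way $Q\ge c\lambda_-v^2\,\mathrm{dist}(\delta,T)^2$. The mode $\rho$ is orthogonal to $T$ and satisfies $Q(\rho)\le C\lambda_+v^2\|\rho\|^2$.

To separate $M_I$ from $M_U$, let $\mathcal K$ be the space

$$\delta_1=0,\qquad \delta\chi\in(\bar4,1,2),\qquad \delta\Delta\in(\overline{10},1,3),\qquad \delta h,\delta h'\in(1,2,2). \tag{3.11}$$

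Its real dimension is $16+60+8=84$. It meets $T$ in the 12 variations generated by $G_{PS}$, so $\dim(T+\mathcal K)=108$.

After the first subtraction, the part of $\delta_2$ outside $\mathcal K$ is at most $C(f_1+|\delta F_4|+|\delta F_6|)$. Here we used (3.5) and the symmetry of the tensor $\delta\Delta$. Likewise, the part of $\delta_3$ outside $\mathcal K$ is at most $C(f_1+|\delta F_8|+|\delta F_9|)$. The table now gives

$$Q(\delta)\ge c\lambda_-M_U^2\ \mathrm{dist}(\delta,\,T+\mathcal K)^2 . \tag{3.12}$$

Conversely, every linearized curvature whose weight contains $M_U$ vanishes on $\mathcal K$. Thus $Q\le C\lambda_+M_I^2\|\delta\|^2$ on $\mathcal K$.

This upper bound extends to $T+\mathcal K$. Write $\delta=t+k$, with $k\in\mathcal K$ and $t$ generated by an element $X$ orthogonal to the Lie algebra of $G_{PS}$. Then $|X|\le C|\delta_1|$, so $\|k\|\le C\|\delta\|$, while $Q(\delta)=Q(k)$.

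The min–max principle now gives the following spectrum for the 569 real scalars.

| number | squared mass |
|---|---|
| 36 | $0$ (absorbed by gauge bosons) |
| 1 | $c\lambda_-v^2\le m^2\le C\lambda_+v^2$ |
| 71 | $c\lambda_-M_I^2\le m^2\le C\lambda_+M_I^2$ |
| 461 | $m^2\ge c\lambda_-M_U^2$ |

These bounds hold uniformly, however large the hierarchies are. The light scalar and three of the Goldstone bosons make up one doublet. The colour triplets in $h$ and $h'$ lie outside $\mathcal K$ and are superheavy. This proves (B).

## 4. Fermionic sector of SO(10) GUT

We take three generations of left-handed fermions $\psi$, $\eta$ and $s$ in the representations $16$, $10$ and $1$. The fields $\psi$ and $\eta$ are placed on $g_1$ and $g_8$. The right-handed conjugates are placed as follows: $\psi^c$ on $g_{10}$ and $g_{11}$, $\eta^c$ on $g_9$, and $s^c$ on $g_0$.

As in Ref. [3], a link between fermions of opposite chirality gives a Yukawa coupling. We give each such link a matrix in generation space, taking zero for the link $(8,0)$. We also include the Majorana masses allowed for the real representations. The result is

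$$
\begin{aligned}
-\mathcal L_Y={}&\tfrac12\psi^TC\,[Y\Gamma(h)+Y'\Gamma(h')]\,\psi+\kappa\,\psi^TC\,\Gamma(\eta)\chi\\
&+\tfrac12\eta^T(M_0+M_1S)\eta+\kappa'\,s\,\chi^\dagger\psi+\tfrac12 s^T\mu s+\text{h.c.}
\end{aligned}\tag{4.1}
$$

All coefficients have the dimension of mass, and $Y,Y',M_0,M_1,\mu$ are complex symmetric matrices. It suffices to take $\kappa$ and $\kappa'$ to be positive numbers. Mixing with fermions in the $10$ and the seesaw through singlets are known mechanisms [13, 14]. We have to check that they work in the vacuum forced on us by Section 3.

By (3.7),

$$Y\Gamma(h_0)+Y'\Gamma(h'_0)=Y_u\,a_5^\dagger+Y_d\,a_5,\qquad Y_{u,d}=Y\pm iY' .$$

The form $C$ pairs degrees that add up to five. So $Y_u$ gives the up-quark and Dirac neutrino masses, and $Y_d$ gives the down-quark and charged-lepton masses. These two symmetric matrices are independent.

In SU(5) language, the second and third terms of (4.1) give $\eta_5^T(k\,\psi_{\bar5}+M\eta_{\bar5})$, with $k=\sqrt2\kappa$. By (3.4), $M$ equals $M_T=M_0+M_1$ for triplets and $M_D=M_0-M_1$ for doublets. The normalized light fields $\xi$ are given by

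$$\psi_{\bar5}=Z\xi,\qquad \eta_{\bar5}=k(k^2+M^\dagger M)^{-1/2}\xi,\qquad Z=-M(k^2+M^\dagger M)^{-1/2}. \tag{4.2}$$

Write $M=UmU^T$, with $U$ unitary and $m$ diagonal and non-negative. Then $Z=-U\,m(k^2+m^2)^{-1/2}U^T$. Hence $Z_T$ and $Z_D$ range independently over all symmetric matrices of operator norm less than one.

The singlets $(\nu^c,s)$ have the mass matrix $\left(\begin{smallmatrix}0&\kappa'\\\kappa'&\mu\end{smallmatrix}\right)$, whose inverse has the $\nu^c\nu^c$ block $-\mu/\kappa'^2$. To leading order in the ratio of light to heavy masses, and up to phase conventions,

$$M_u=Y_u,\qquad M_d=Y_dZ_T,\qquad M_e=Y_dZ_D,\qquad M_\nu=\frac{(Y_uZ_D)^T\mu\,(Y_uZ_D)}{\kappa'^2}. \tag{4.3}$$

Let four symmetric matrices $M_u,M_d,M_e,M_\nu$ be prescribed. We assume that $M_u$ and $M_e$ are invertible, and that $M_\nu$ is small enough for the seesaw approximation to hold. Take $Y_u=M_u$ and $Y_d=y\cdot1$, with $y$ larger than the norms of $M_d$ and $M_e$. Put $Z_T=M_d/y$ and $Z_D=M_e/y$, and solve the last equation of (4.3) for $\mu$.

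This reproduces all four matrices. Symmetric matrices suffice to realize any masses and mixings, so (C) follows.

## 5. Concluding remarks

We have obtained SU(5) and SO(10) theories in which the geometry fixes the symmetry breaking as rigidly as it does in the electroweak theory on $M_4\times Z_2$. No inequality among the couplings is needed, apart from their positivity.

The breaking pattern is also stable under small departures from the form (2.2). Add to $V$ any sufficiently small invariant polynomial of degree at most four. The quartic part of $V$ is positive definite, because of the curvatures of type (a). So the new minima lie near the old orbit. On a slice normal to the orbit the potential remains strictly convex, by Section 3.3, and has a unique minimum there. That point is fixed by the old stabilizer, and by the slice theorem its stabilizer is no larger.

The spectrum allows an estimate of the scales. Between $M_I$ and $M_U$ the light scalars are those of (3.11). The one-loop coefficients are then

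$$(b_4,b_L,b_R)=\left(-\tfrac{22}3,\,-3,\,\tfrac{13}3\right),$$

apart from a common contribution of $\eta$, whose mass splittings we neglect. Take $\alpha_{1,2,3}^{-1}(M_Z)=59.0,\ 29.6,\ 8.5$, and put $t_1=\ln(M_I/M_Z)$ and $t_2=\ln(M_U/M_I)$. Unification requires

$$\tfrac{23}6t_1+\tfrac{13}3t_2=2\pi\times21.1,\qquad \tfrac{109}{15}t_1+\tfrac83t_2=2\pi\times29.4 .$$

This gives $M_I\approx10^{11}$ GeV and $M_U\approx2\times10^{16}$ GeV. It is a one-loop estimate without threshold corrections. In the similar model of Ref. [10] the two-loop value of $M_U$ is a few times lower.

The results have the following limits.

- They hold at tree level. No symmetry protects the form (2.2), so loops generate a doublet mass, and the hierarchy problem is not solved.
- We have classified the absolute minima only, and have not excluded metastable ones.
- The fermion masses are accommodated rather than predicted.
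- We have not computed the proton lifetime. The colour triplet in $\chi$ can mediate proton decay, so $\kappa/M_I$ must be small. This is compatible with Section 4, where only the ratios $M_{T,D}/\kappa$ matter.

## Appendix

Let $G$ be any compact Lie group and $G'$ any closed subgroup. We prove that there is a geometry on some $M_4\times Z_N$ whose vacua, for all positive weights, form one orbit $G/G'$ with no pseudo-Goldstone boson. Potentials for the finite subgroups of SO(3) were studied in Ref. [15].

By the Mostow–Palais theorem [16], there is a finite-dimensional orthogonal representation $W$ with a unit vector $w_0$ whose stabilizer is exactly $G'$. We may assume $\dim W\ge2$. The orbit $O=Gw_0$ is a real algebraic set, since invariant polynomials separate the orbits of a compact group. Choose $d\ge2$ such that the ideal of polynomials vanishing on $O$ is generated in degree at most $d$.

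We use the Veronese map $x(w)=(1,w,\dots,w^{\otimes d})$. Let $\mathcal X$ be the linear span of $x(O)$, and take as Higgs field $x=(x_0,\dots,x_d)\in\mathcal X$.

Put $N=3d$, and arrange the sheets in $d$ triangles. The first triangle has three fibres $\mathbb R$, with $x_0$ on every link. For $1\le k<d$, take a triangle with fibres $\mathbb R$, $W^{\otimes k}$ and $W^{\otimes(k+1)}$, and with links $x_k$, $x_{k+1}$ and $u\mapsto x_1\otimes u$. The curvatures (2.1) are

$$x_0^2-x_0,\qquad |x_k|^2-1\quad(0\le k\le d),\qquad x_1\otimes x_k-x_{k+1}\quad(1\le k<d). \tag{A.1}$$

They vanish on $x(O)$. Conversely, if they vanish, then $x_0=1$ and $x=x(x_1)$.

A polynomial $f$ of degree at most $d$ can be written as $f(w)=\ell_f(x(w))$, with $\ell_f$ linear. If $f$ vanishes on $O$, then $\ell_f$ vanishes on $\mathcal X$, and so $f(x_1)=0$. Hence $x_1\in O$. The flat configurations are therefore exactly $x(O)\cong G/G'$.

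For a zero mode at $x(w_0)$, linearizing (A.1) shows that $\delta x$ is the derivative of $x(w)$ along $\delta x_1$. Since $\delta x\in\mathcal X$, we get $df(\delta x_1)=0$ for every generator $f$ of the ideal. A real algebraic set has nonsingular points [17], and $G$ is transitive on $O$, so $w_0$ is nonsingular. Thus $\delta x_1$ is tangent to $O$, and $\delta x$ is a gauge variation. This completes the proof.

In this general construction the space $\mathcal X$ encodes the desired orbit and may be very large. The models of Sections 2 and 3 need no such input.
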